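\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Wormholes that mimic black holes for all time:\\
sharp bounds in a noncommutative-geometry background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A wormhole that imitates a black hole is ordinarily revealed by
echoes after a logarithmically short time. We construct a smooth
wormhole with two asymptotically flat ends, and with the smeared
energy density of noncommutative geometry, for which this never
happens. Its reflection amplitudes differ from those of the
corresponding black hole by at most $C\beta/M^2$, uniformly in
frequency and multipole, where $\sqrt\beta$ is the smearing length.
The waveforms therefore agree to this accuracy for all time. Among
static, spherically symmetric wormholes with the same distant
exterior and tidal curvature $O(1/\beta)$, the order $\beta/M^2$ is
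optimal up to logarithms. It is exactly optimal if the exterior is
changed only within a distance $O(\sqrt\beta)$ of the horizon. A
gravastar can reach the same accuracy for any prescribed finite time,
but never for all time.

\medskip\noindent
PACS numbers: 04.20.-q, 04.20.Jb, 04.30.Nk
\end{abstract}

\section{Introduction}

This paper determines how closely, and for how long, a wormhole or a
gravastar can imitate a black hole that is probed with waves. The
question comes from Kuhfittig and Gladney \cite{KG}. They argued
qualitatively that the smearing in noncommutative geometry can make a
black hole look like a wormhole for a limited time, and a wormhole
like a gravastar.

In this setting the Einstein tensor is left unchanged and a point mass
$M$ is spread over a length $\sqrt\beta$ \cite{NSS}. As in
Refs.~\cite{KG,NM}, we use the Lorentzian density
\begin{equation}\label{E:rho}
 \rho(r)=\frac{M\sqrt\beta}{\pi^2(r^2+\beta)^2}.
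\end{equation}
In geometric units the resulting black hole is
\begin{equation}\label{E:BH}
 ds^2=-F\,dt^2+\frac{dr^2}{F}+r^2d\Omega^2,\qquad F=1-\frac{f(r)}{r},
\end{equation}
where
\begin{equation}
 f(r)=\frac{4M}{\pi}\left(\tan^{-1}\frac{r}{\sqrt\beta}
 -\frac{r\sqrt\beta}{r^2+\beta}\right).
\end{equation}
We assume that $\sqrt\beta/M$ is small, so that there is an outer
horizon $r_+\approx 2M$.

Our mimickers coincide with this black hole wherever
$\sqrt F\ge\epsilon$, that is, beyond a proper distance of about
$4\epsilon M$ from the horizon. The natural choice is
$\epsilon=\sqrt\beta/M$. All estimates hold for independent small
$\epsilon$ and $\beta$, however, so they include the Schwarzschild
black hole, $\beta=0$. Section \ref{S:worm} gives a wormhole with
error $O(\epsilon^2)$ for all time, Section \ref{S:grav} treats
gravastars, and Section \ref{S:best} proves the lower bound.

Several earlier results bear on the problem. Damour and Solodukhin
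\cite{DS} showed that a symmetric wormhole with minimum lapse
$\epsilon$ imitates a black hole for a time of order
$M\ln(1/\epsilon)$. After that, a second potential barrier returns
echoes \cite{CFP}. The wormholes of Ref.~\cite{KG}, continued
symmetrically through the throat, are of this kind. Konoplya and
Zhidenko \cite{KZ} numerically matched the ringing of a wormhole to
that of a black hole at all times in one multipole. They expected that
matching many multipoles would be possible for an asymmetric wormhole.
Our construction confirms this in the static case, for all multipoles
at once.

The closest construction is that of Solodukhin and Tagiev \cite{ST},
who studied asymmetric mimickers and the presence or absence of echoes
numerically. Their ``infinite tube'' keeps the spatial Schwarzschild
geometry and has a monotone lapse, an idea that we also use. Its lapse
tends to zero at the inner end, which is therefore not asymptotically
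flat. Solodukhin \cite{S26} has since given a mimicker of extremal
black holes with a single barrier and an infinite cylindrical throat.
Very long echo delays from redshifted stellar interiors are discussed
in Ref.~\cite{ZGC}, and the stability of greybody factors under small
bumps in the potential in Refs.~\cite{RDP,OTM}. We know of no earlier
error bound for a wormhole that is uniform in time, frequency, and
multipole, and of no matching lower bound.

\section{The metric and the scattering problem}

Consider the line element
\begin{equation}\label{E:line}
 ds^2=-N^2dt^2+dq^2+r^2d\Omega^2,
\end{equation}
where $N$ and $r$ depend on the proper distance $q$. The tortoise
coordinate is given by $dx=dq/N$. A prime on a function of $x$ means
$d/dx$, and letter subscripts such as $q,r,y,z$ denote other
derivatives. A partial wave of frequency $\omega$ obeys
\begin{equation}\label{E:wave}
 u''=(V-\omega^2)u,\qquad
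 V=\lambda\frac{N^2}{r^2}+\frac{(r^{1-s})''}{r^{1-s}},\qquad
 \lambda=\ell(\ell+1)-s(s-1),
\end{equation}
with $\ell\ge s$ \cite{BKZ,BNV}. Here $s=0$ is a massless scalar test
field and $s=1$ a Maxwell test field. The case $s=2$ describes axial
gravitational waves, under the usual assumption that they do not
excite the supporting matter.

For integrable $V$ and $\omega>0$, let $v$ be the solution with
$v\sim e^{i\omega x}$ as $x\to+\infty$, and define $u$ by
\begin{equation}\label{E:u}
 u=\bar v+Rv,\qquad u\sim Te^{-i\omega x}\quad(x\to-\infty).
\end{equation}
Thus nothing enters from the far end or from the past horizon. We have
$|R|^2+|T|^2=1$, $T\neq0$, and
\begin{equation}\label{E:Wr}
 uv'-u'v=2i\omega,\qquad \text{Im}(\bar uu')=-\omega|T|^2.
\end{equation}
Negative frequencies follow by complex conjugation.

The subscript $0$ on a function will refer to the black hole. For a
mimicker, we make $x$ agree with the tortoise coordinate of the black
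hole in their common exterior and define
\begin{equation}
 \Delta=\sup_{s,\ell,\omega}|R-R_0|.
\end{equation}
The outgoing signal is obtained from the incoming one by multiplying
each mode by $R$. By Plancherel's theorem, for any incident radiation
of finite energy $E_{\rm in}$, the \emph{difference} of the two
outgoing signals has energy
\begin{equation}\label{E:energy}
 E_{\rm diff}\le\Delta^2E_{\rm in},
\end{equation}
integrated over all directions and all time. Moreover, $\Delta^2$ is
the best such constant.

From now on we use units in which $r_+=1$, and we put $z=1/r$ and
$L=\ell+1$. The letters $c$ and $C$ denote positive constants
independent of $\epsilon,\beta,\ell,\omega$. Then
\[
 F=1-z\,\frac{\sigma(\sqrt\beta z)}{\sigma(\sqrt\beta)},\qquad
 \sigma(a)=1-\frac2\pi\left(\tan^{-1}a+\frac{a}{1+a^2}\right).
\]
So $F\to1-z$ on $[0,1]$, with all derivatives, as $\beta\to0$.

The spatial geometry of the black hole extends to two sheets joined at
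$r=1$. As in Ref.~\cite{ST}, we cover both by the smooth coordinate
\[
 y=r_q=\pm\sqrt F\in(-1,1),\qquad y_q=-\tfrac12z^2F_z>0.
\]
For any lapse $N^2=Z(y)$ on this geometry, Eq.~(\ref{E:wave}) gives
\begin{equation}\label{E:AB}
 V=AZ+BY,\qquad Y=Z+\tfrac12yZ_y,
\end{equation}
where
\[
 A=z^2[\lambda+s(s-1)F],\qquad B=-\tfrac12(1-s)z^3F_z.
\]

The black hole has $Z=y^2$ with $y>0$, so that $V_0=(A+2B)F$. This
equals
\[
 z^2(1-z)\left[\ell(\ell+1)+(1-s^2)z\right]
\]
times a factor that tends to $1$ in $C^2[0,1]$ as $\beta\to0$,
uniformly in $\ell$. The displayed expression is a product of linear
functions that are positive on $(0,1)$. Hence
$(\ln V_0)_{zz}\le-2$ for small $\beta$, and $V_0$ has exactly one
critical point $x_p$, a maximum. Also,
\[
 cL^2z^3(1-z)\le V_0\le CL^2z^2(1-z),
\]
so the maximum stays in a fixed compact part of $0<z<1$. There is
therefore a constant $0<c_1\le1$ with
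\begin{equation}\label{E:height}
 V_0\ge c_1L^2\quad\text{on }[x_p-1,x_p].
\end{equation}

\subsection{Single-peaked barriers}

A small change in $V$ can change $R$ by an amount of order one at a
narrow resonance. We first show that this cannot happen if the
potential keeps a single peak.

Call a smooth, positive, integrable $V$ \emph{single-peaked} if
$V'\ge0$ for $x\le x_p$ and $V'\le0$ for $x\ge x_p$. For such a
potential put
\[
 P=|u|^2,\qquad w=u'+i\omega u,\qquad m=u'/u,\qquad n=v'/v.
\]
From $w'=Vu+i\omega w$ we get $(|w|^2)'=VP'$. Both $w$ and $V$ vanish
at $-\infty$, so
\begin{equation}\label{E:Q}
 Q:=P-\frac{|w|^2}{V}=\frac1V\int_{-\infty}^xV'P\,dx,
 \qquad Q'=\frac{V'|w|^2}{V^2}.
\end{equation}
For $x\le x_p$, the function $Q$ is thus a weighted mean of $P$ and is
nondecreasing. Its limit at $-\infty$ is $|T|^2$, and so
\begin{equation}\label{E:TQP}
 |T|^2\le Q\le P.
\end{equation}
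In particular, $|w|^2\le V(P-|T|^2)$. By Eq.~(\ref{E:Wr}),
$\omega(P-|T|^2)=\text{Im}(\bar uw)\le|u||w|$. Combining the two
inequalities yields
\begin{equation}\label{E:w}
 |w|\le\frac V\omega|u|,\qquad P-|T|^2\le\frac{V}{\omega^2}P
 \qquad(x\le x_p).
\end{equation}

We also have $\text{Re}\,m\ge-\omega$ for $x\le x_p$. Where
$V\le\omega^2$, this follows from $|m+i\omega|^2=|w|^2/P\le V$. Where
$P'\ge0$, it is immediate. In the remaining case, go back to the last
point at which $V=\omega^2$. On the intervening interval
$P''=2|u'|^2+2(V-\omega^2)P\ge0$, so $P'<0$ throughout. Hence
$(|w|^2-\omega^2P)'=(V-\omega^2)P'\le0$ there, and the inequality
$|w|^2\le\omega^2P$ persists. Applying this result and
Eq.~(\ref{E:TQP}) to the reflected potential, we obtain
\begin{equation}\label{E:right}
 |v(x_p)|\ge1,\qquad \text{Re}\,n(x_p)\le\omega.
\end{equation}

Now let $V$ and $V_0$ be single-peaked and equal for $x\ge x_0$, where
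$x_0<x_p$. Suppose that there are $k,h>0$ such that
\begin{equation}\label{E:hyp}
 kh\le1,\qquad V\ge k/h\ \text{ on }[x_p-h,x_p],\qquad
 V(x_0)\le k^2/140.
\end{equation}
Choose $x_1\in(x_0,x_p)$ with $V(x_1)=eV(x_0)\le k^2/50$. We claim
that, for both potentials and every $\omega>0$,
\begin{equation}\label{E:Qbound}
 Q(x_1)\le50\,\omega^2/k^2.
\end{equation}

If $\omega\ge k/5$, then $V(x_1)\le\omega^2/2$. Eq.~(\ref{E:w}) gives
$Q(x_1)\le P(x_1)\le2$, which suffices.

If $\omega\le k/5$, let $\mu=\text{Re}\,m\ge-k/5$. The Riccati equation
for $m$ implies $\mu'\ge V-\omega^2-\mu^2$. On $[x_p-h,x_p]$ this is at
least $0.71\,k/h$ whenever $|\mu|\le k/2$. Hence $\mu(x_p)\ge k/2$. By
Eqs.~(\ref{E:Wr}) and (\ref{E:right}),
\[
 |u(x_p)|=\frac{2\omega}{|v|\,|m-n|}\le\frac{2\omega}{k/2-k/5}.
\]
Since $Q(x_1)\le Q(x_p)\le P(x_p)$, Eq.~(\ref{E:Qbound}) follows again.

For $x\ge x_0$ we have $u-u_0=(R-R_0)v$, and therefore
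$2i\omega(R-R_0)=u_0w-uw_0$. By Eq.~(\ref{E:w}),
\[
 \omega^2|R-R_0|\le V|u||u_0|\quad\text{on }[x_0,x_1].
\]
Multiply by $V'/V$, whose integral over this interval is $1$, and
integrate. The Cauchy--Schwarz inequality and Eq.~(\ref{E:Q}) give
$\omega^2|R-R_0|\le V(x_1)\sqrt{Q(x_1)Q_0(x_1)}$. Under conditions
(\ref{E:hyp}) we have therefore shown that
\begin{equation}\label{E:compare}
 |R-R_0|\le140\,\frac{V(x_0)}{k^2}\qquad\text{for all }\omega>0.
\end{equation}

\emph{Remark:} Eq.~(\ref{E:w}) is closely related to Visser's bounds
for monotone potentials \cite{V99}. Here it is needed below the
barrier as well as above it.

\subsection{Wormholes}\label{S:worm}

We keep the two-sheeted spatial geometry and change only the lapse.
Fix a smooth function $\zeta(\eta)$ on the real line such that
\begin{equation}\label{E:zeta}
 \zeta=\eta^2\ \text{ for }\eta\ge1,\qquad \zeta_\eta>0,\qquad
 |\eta\zeta_{\eta\eta}|\le2\zeta_\eta,\qquad \zeta(-\infty)>0,
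\end{equation}
with $\zeta_\eta$ proportional to $\eta^{-2}$ for $\eta\le-1$.

To obtain one, set $\zeta(1)=1$ and
\[
 \zeta_\eta=2\exp\left(-\int_\eta^1\gamma(a)\frac{da}{a}\right),
\]
so that $\eta\zeta_{\eta\eta}=\gamma\zeta_\eta$. First let $\gamma$
take the values $-2,0,2,1$ on the four intervals separated by
$-\frac14,\frac14,1$. Then $\int_{-\infty}^1\zeta_\eta\,d\eta=\frac34$.
Now smooth the jumps of $\gamma$ over short intervals inside $(-1,1)$,
keeping $|\gamma|\le2$. The integral remains less than $1$, as
required.

The wormhole is line element (\ref{E:line}) with
\begin{equation}\label{E:WH}
 N^2=Z(y)=\epsilon^2\zeta(y/\epsilon),\qquad -1<y<1.
\end{equation}
It coincides with the black hole for $y\ge\epsilon$. Its shape function
in the sense of Morris and Thorne \cite{MT} is $f(r)$. So the throat is
at $r_+$, the flare-out condition holds, and the energy density is
exactly (\ref{E:rho}) on both sheets. As in Ref.~\cite{KG}, the
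pressures are determined by the Einstein equations.

The lapse lies between $c\epsilon$ and $1$, so there is no horizon. On
the far sheet it is a smooth function of $1/r$ with a positive limit.
That end is therefore asymptotically flat after a constant rescaling
of $t$.

Up to sign, the orthonormal curvature components are
\[
 \frac{N_{qq}}{N},\qquad \frac{N_qr_q}{Nr},\qquad
 \frac{r_{qq}}{r},\qquad \frac{1-r_q^2}{r^2}.
\]
Write $N=\epsilon\chi(y/\epsilon)$ with $\chi=\sqrt\zeta$. The functions
$1/\chi$, $\chi_\eta$, $\chi_{\eta\eta}$, and $\eta\chi_\eta/\chi$ are
bounded. Hence the first component is $O(\epsilon^{-2})$ and the others
are $O(1)$.

It remains to check that every potential is single-peaked. Since
$Y_y=\frac12(3Z_y+yZ_{yy})$, conditions (\ref{E:zeta}) give
\begin{equation}\label{E:Yy}
 0<\tfrac12Z_y\le Y_y\le\tfrac52Z_y.
\end{equation}
Also $Y>0$, because $\zeta+\frac12\eta\zeta_\eta$ increases from
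$\zeta(-\infty)$. Differentiating Eq.~(\ref{E:AB}),
\begin{equation}\label{E:Vy}
 V_y=(AZ_y+BY_y)+z_y(A_zZ+B_zY),\qquad z_y=2y/F_z.
\end{equation}
There are three regions.
\begin{enumerate}
\item \emph{The far sheet, $y\le0$.} Here $z_y\ge0$ and $0<Y\le Z$. For
$s=0,1$ and small $\beta$, the coefficients $A,A_z,B,B_z$ are
nonnegative and $A+B>0$. For $s=2$ we have $\lambda\ge4$, so
\[
 A\ge4z^2,\qquad |B|\le z^2,\qquad A_z\ge5z,\qquad |B_z|\le2z.
\]
In each case the first bracket in Eq.~(\ref{E:Vy}) is positive and the
second is nonnegative. Thus $V_y>0$.
\item \emph{The layer, $0\le y\le\epsilon$.} Here $z\approx1$ and
$Z_y\ge c\epsilon$. By Eq.~(\ref{E:Yy}), the first bracket is at least
$cL^2\epsilon$. The remaining term is $O(L^2\epsilon^3)$. Thus $V_y>0$
for small $\epsilon$, uniformly in $\ell$.
\item \emph{The exterior, $y\ge\epsilon$.} Here $V=V_0$.
\end{enumerate}
At the far end $V=O(r^{-2})$. So $V$ is positive, integrable, and
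single-peaked.

Let $x_0$ be the point $y=\epsilon$, where $V(x_0)\le CL^2\epsilon^2$.
By Eq.~(\ref{E:height}), conditions (\ref{E:hyp}) hold for small
$\epsilon$ with $k=c_1L$ and $h=1/L$. The factor $L^2$ then cancels in
Eq.~(\ref{E:compare}). The case $s=1$ also shows that $N^2/r^2$ has
only one critical point. We have proved the following.

\medskip\noindent
\textbf{Result 1.} \emph{For all sufficiently small $\epsilon$ and
$\beta$, Eq.~(\ref{E:WH}) defines a smooth traversable wormhole with
two asymptotically flat ends, density (\ref{E:rho}), curvature
$O((\epsilon M)^{-2})$, and no stable light ring. It satisfies}
\[
 \Delta\le C\epsilon^2,\qquad\textit{and hence}\qquad
 E_{\rm diff}\le C\epsilon^4E_{\rm in}\ \textit{ over all time}.
\]
\emph{For $\epsilon=\sqrt\beta/M$, the curvature is $O(1/\beta)$ and
$\Delta\le C\beta/M^2$.}

\subsection{Gravastars}\label{S:grav}

A gravastar \cite{MM} consists of a de Sitter core, a shell, and a
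black-hole exterior. Its center is regular, so no flux is lost and
$|R|=1$. For an integrable potential on the whole line, on the other
hand, $R\to0$ as $\omega\to\infty$. The supremum of the difference in
amplitudes is therefore at least $1$, whether the gravastar is compared
with a black hole or with an asymptotically flat wormhole.

For a finite observation time $\tau$ the situation is different. Put
the origin of $x$ at the photon sphere, so that $x_0<0$, and let
$x_c=x_0-\tau/2$. Write $W=N^2/r^2$, $W_0=F/r^2$, and $W_*=W_0(x_0)$.
Fix a smooth function $\Theta$ with $\Theta(0)=\frac14$, slope at least
$\frac12$, and $\Theta(a)=a$ for $a\ge1$. Our gravastar has four
regions.
\begin{enumerate}
\item \emph{Exterior.} For $x\ge x_0$ it is the black hole.
\item \emph{Outer shell.} For $x_c\le x\le x_0$ it has the same function
$r(x)$ as the black hole, but $W=W_*\Theta(W_0/W_*)$. Since
$N\le\epsilon$, the proper thickness is at most $\epsilon\tau/2$.
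\item \emph{Inner shell.} A layer of proper thickness $\epsilon$ joins
regions 2 and 4 smoothly, with $N>0$ and $r_q>0$. This is possible
because $r>1$ in region 2 and $r<1$ in region 4.
\item \emph{Core.} With $q$ measured from the center, $r=\sin q$ and
$N=\cos q\ge\epsilon$. Here $p=-\rho=-3/(8\pi)$.
\end{enumerate}

Let $S(x)$ be a smooth nondecreasing step from $0$ at $x_c-1$ to $1$ at
$x_c$. Define an auxiliary potential by $\tilde V=V_0$ for $x\ge x_0$
and
\[
 \tilde V=\left(V_0-\tfrac12\lambda W_0\right)
 +\lambda S\left(W-\tfrac12W_0\right)\quad\text{for }x\le x_0,
\]
with $W$ given by the formula in region 2. It equals the potential of
the gravastar for $x\ge x_c$.

The second term is nonnegative and nondecreasing by the choice of
$\Theta$. The first is $F\cdot(A+2B-\frac12\lambda z^2)$. At $z=1$ this
bracket equals $\frac12\lambda-(1-s)F_z\ge cL^2$, and its
$z$-derivative is $O(L^2)$. Since $F\le\epsilon^2$, the first term is
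positive and increasing in $x$. It decays exponentially at $-\infty$.
So $\tilde V$ is single-peaked, and Eq.~(\ref{E:compare}) gives
$|\tilde R-R_0|\le C\epsilon^2$, with $C$ independent of $\tau$.

An incident wave that vanishes for $t+x<0$ does not reach $x_c$ before
$t=-x_c$. By finite speed of propagation, the outgoing signals of the
gravastar and of $\tilde V$ coincide for $t-x\le-2x_c$, which includes
$t-x\le\tau$. This proves the next result.

\medskip\noindent
\textbf{Result 2.} \emph{For every $\tau>0$ there is a smooth
gravastar, with a shell of proper thickness at most
$\epsilon(r_++\tau/2)$, for which
$E_{\rm diff}\le C\epsilon^4E_{\rm in}$ up to retarded time $\tau$.
This holds for all incident radiation beginning at advanced time zero.
Over infinite time, every gravastar has $\Delta\ge1$.}

\medskip
\emph{Remark:} By Result 1, the same gravastar also imitates wormhole
(\ref{E:WH}) up to time $\tau$. The delay caused by a strongly
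redshifted region is a known mechanism \cite{S26,ZGC}; the new point is
the uniform error bound. The core and shell do not have density
(\ref{E:rho}).

\section{Additional aspects}

We now ask whether a different wormhole could do better than
Eq.~(\ref{E:WH}), and then discuss the physical scales involved.

\subsection{The best possible wormhole}\label{S:best}

Consider any smooth line element (\ref{E:line}) with $N,r>0$, in which
both $q$ and $x$ range over the whole line. We use only the scalar
monopole $(s,\ell)=(0,0)$ and the electromagnetic dipole $(1,1)$. Their
potentials are assumed integrable, as they are for asymptotically flat
ends. Suppose that the metric agrees with the black hole in the
exterior region $y\ge y_*$, where $\epsilon\le y_*\le\bar y$, and that
\begin{equation}\label{E:tidal}
 N_{qq}/N\le K^2/\epsilon^2\quad\text{everywhere}.
\end{equation}
Here $K>0$ and $\bar y\in[\frac12,1)$ are fixed, and constants may now
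depend on them. Nothing is assumed about the density or the number of
peaks. Let $\delta\le\Delta$ be the supremum of $|R-R_0|$ over these
two channels and all frequencies.

The idea is that Eq.~(\ref{E:tidal}) keeps the lapse from decaying
exponentially in $x$, while a very small $\delta$ would force it to
follow the lapse of the black hole.

Put $X=x(y_*)+1$ and let $\xi=X-x$ be the depth below $X$. Let
$H\ge1$ be a length to be chosen later, and write $I_j=[jH,(j+1)H]$.
For the black hole, $(\ln F)'=F_r$ is positive and bounded, and it
exceeds $\frac34$ near the horizon. So
$V_0\le Cy_*^2e^{-3\xi/4}$ for $\xi\ge0$ in both channels, and
\begin{equation}\label{E:tail}
 \int_0^\infty\xi V_0\,d\xi\le C,\qquad
 \int_H^\infty\xi V_0\,d\xi\le Cy_*^2e^{-H/2}.
\end{equation}

\medskip\noindent\emph{The lapse.}
The function $\Gamma=N_q/N$ satisfies
$\Gamma_q\le K^2/\epsilon^2-\Gamma^2$. If $\Gamma$ exceeded $K/\epsilon$
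anywhere, it would blow up at a finite smaller value of $q$. Hence
$d(1/N)/d\xi=\Gamma\le K/\epsilon$. Since $N(X)\ge\epsilon$, we get
$N\ge\epsilon/(1+K\xi)$ and
\begin{equation}\label{E:length}
 \int_{I_4}N\,d\xi\ge c\epsilon.
\end{equation}

\medskip\noindent\emph{Complex frequencies.}
We first bound $v(X)$, which is the same for both spacetimes. Let
$X_1=x(\bar y)+1\ge X$. For $x\ge X_1$ we have $V_0\,dx\le2\,dr/r^2$ and
$x-X_1\le r+C\ln r$. Iterating the Volterra equation for $v$ gives, in
this range,
\[
 |v(x)|\le\exp\int_x^\infty\min(\tilde x-x,\omega^{-1})
 V_0(\tilde x)\,d\tilde x\le C(1+\omega^{-1})^2.
\]
The same equation gives $|v'(X_1)|\le\omega+C(1+\omega^{-1})^2$. For
$x\le X_1$, the exponential decay of $V_0$ shows in the same way that
$J=u_0/T_0$ obeys $|J|\le C$ and $|J'|\le C(1+\omega)$. Expanding $v$
in $J$ and $\bar J$, whose Wronskian is $2i\omega$, we find
$|v(X)|\le C(1+\omega^{-1})^3$.

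Now evaluate $m$ and $n$ at $X$. For $\text{Im}\,\omega>0$ they are the
logarithmic derivatives of the decaying solutions, and $G=1/(m-n)$ is
the Green's function at $(X,X)$. For real $\omega\ne0$,
Eqs.~(\ref{E:u}) and (\ref{E:Wr}) give
\begin{equation}\label{E:G}
 |\omega(G-G_0)|=\tfrac12|v(X)|^2|R-R_0|
 \le C\delta(1+|\omega|^{-1})^6.
\end{equation}

The operator $-d^2/dx^2+V$ is nonnegative in both channels. For the
dipole $V>0$, and for the monopole $r$ is a positive solution at
$\omega=0$. By the spectral theorem, $\omega G$ and $\omega G_0$ have
positive imaginary part in the upper half-plane. After a conformal map
to the disk, such functions belong to every Hardy class of exponent
less than $1$. A Hardy-class function with bounded boundary values
obeys the same bound inside \cite{Duren}. Applying this to
$\omega(G-G_0)\,\omega^6/(\omega+i)^6$, we obtain from Eq.~(\ref{E:G})
\[
 |\omega(G-G_0)|\le C\delta H^6
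 \quad\text{on the line }\text{Im}\,\omega=1/H.
\]

On this line $|\omega G_0|\ge c/H$. For large $|\omega|$ this holds
because $\omega G_0=i/2+O(1/|\omega|)$, with an error controlled by
$\int V_0\,dx$. For bounded $|\omega|$ it follows from Harnack's
inequality for $\text{Im}(\omega G_0)$, since
$G_0(i)\ge\frac12(1+\max V_0)^{-1/2}$.

Assume for now that $\delta H^8\le c_2$, where $c_2$ is a sufficiently
small constant. Then $|\omega G|\ge c/H$ as well. Since $n=n_0$,
\begin{equation}\label{E:m}
 |m-m_0|=\left|\frac1G-\frac1{G_0}\right|\le C\delta H^8|\omega|
 \quad\text{for }\text{Im}\,\omega=1/H.
\end{equation}

\medskip\noindent\emph{The zero-frequency solutions.}
Let $\varphi(\xi,\kappa)$ solve Eq.~(\ref{E:wave}) at frequency
$\kappa$, with $\varphi=0$ and $\varphi_\xi=1$ at $\xi=0$. We use three
standard facts about the Dirichlet problem on the half-line
$\xi\ge0$ \cite{Levitan,Marchenko}.
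\begin{enumerate}
\item[(a)] For each $d>0$, the identity
\[
 a(\kappa):=\int_0^dU(\xi)\varphi(\xi,\kappa)\,d\xi
 =\int_0^dg(\xi)\frac{\sin\kappa\xi}{\kappa}\,d\xi
\]
defines a bounded, invertible map $U\mapsto g$ of real $L^2(0,d)$. In
particular, the set of functions $a$ does not depend on $V$.
\item[(b)] The spectral measure $\nu$, here supported on $\kappa\ge0$,
satisfies $\|U\|^2=\int a^2d\nu$ and
\[
 -m(\omega)=\text{const}+\int\left(\frac1{\kappa^2-\omega^2}
 -\frac{\kappa^2}{1+\kappa^4}\right)d\nu(\kappa).
\]
\item[(c)] For $V_0\ge0$ with $\int_0^\infty\xi V_0\,d\xi<\infty$, one
has $d\nu_0=2\kappa^2d\kappa/(\pi|J(X,\kappa)|^2)$.
\end{enumerate}

Since $|J|\le C$, fact (c) gives $\int a^2d\nu_0\ge c\|g\|^2$. For
$g\in C_c^\infty(0,d)$, the function $a$ is even, entire, and rapidly
decreasing in horizontal strips. Fact (b) and the residue theorem then
yield
\[
 \int a^2\,d(\nu-\nu_0)=-\frac1{\pi i}
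 \int_{\text{Im}\,\omega=1/H}\omega\,a(\omega)^2(m-m_0)\,d\omega.
\]
For $d\le8H$, Plancherel's theorem bounds the integral of
$|\omega a|^2$ along this line by $C\|g\|^2$. So by Eq.~(\ref{E:m}),
\[
 \left|\int a^2\,d(\nu-\nu_0)\right|\le\alpha\int a^2d\nu_0,
 \qquad \alpha=C\delta H^8\le\tfrac12.
\]
By continuity this holds for all $g\in L^2(0,d)$.

From here on $\varphi$ means $\varphi(\xi,0)$. The Cauchy--Schwarz
inequality gives
\[
 \int_0^d\varphi^2d\xi=\sup_a\frac{a(0)^2}{\int a^2d\nu},
\]
a formula familiar from the de Branges approach to inverse problems
\cite{Remling}. The supremum is over the same set for both spacetimes.
Also $\xi\le\varphi_0\le C\xi$ by Eq.~(\ref{E:tail}). It follows that,
in both channels,
\begin{equation}\label{E:phi}
 \left|\int_{I_j}(\varphi^2-\varphi_0^2)\,d\xi\right|\le C\alpha H^3,
 \qquad j=1,\dots,7.
\end{equation}

\medskip\noindent\emph{The geometry.}
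For the monopole, $\varphi=r|_{\xi=0}\;r\int_0^\xi r^{-2}d\xi$. The two
metrics agree for $\xi\le1$, so $r\le C\varphi$ for $\xi\ge1$.
Eq.~(\ref{E:phi}) then gives
\begin{equation}\label{E:area}
 \int_{I_4}r^2d\xi\le CH^3.
\end{equation}

For the dipole, $V=2N^2/r^2$ and $\varphi\ge\xi$, so that
$\int_{I_j}(\varphi+\varphi_0)\,d\xi\ge H^2$. By Eq.~(\ref{E:phi}),
each of $I_1,I_3,I_5,I_7$ contains a point where
$|\varphi-\varphi_0|\le C\alpha H$. The mean value theorem now supplies
points $\xi_-\in[H,4H]$ and $\xi_+\in[5H,8H]$ at which
$|(\varphi-\varphi_0)_\xi|\le C\alpha$. Integrate
$(\varphi-\varphi_0)_{\xi\xi}=V\varphi-V_0\varphi_0$ between these
points and use Eq.~(\ref{E:tail}). The result is
\begin{equation}\label{E:W}
 H\int_{I_4}\frac{N^2}{r^2}\,d\xi\le\int_{\xi_-}^{\xi_+}V\varphi\,d\xi
 \le C\left(\alpha+y_*^2e^{-H/2}\right).
\end{equation}

Eqs.~(\ref{E:length}), (\ref{E:area}), and (\ref{E:W}) combine to give
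\[
 c\epsilon^2\le\int_{I_4}r^2d\xi\int_{I_4}\frac{N^2}{r^2}\,d\xi
 \le C\delta H^{10}+Cy_*^2H^2e^{-H/2}.
\]
Choose $H=H_*+8\ln(y_*/\epsilon)$. The last term is then at most
$Ce^{-H_*/4}\epsilon^2$, which is absorbed on the left for a large
constant $H_*$. Hence $\delta\ge c\epsilon^2H^{-10}$. In the excluded
case $\delta H^8>c_2$ this inequality is immediate. We arrive at the
following conclusion.

\medskip\noindent
\textbf{Result 3.} \emph{Every wormhole of the above class that agrees
with the black hole for $y\ge y_*$ and obeys the tidal bound
(\ref{E:tidal}) satisfies}
\[
 \Delta\ge\frac{c\,\epsilon^2}{[1+\ln(y_*/\epsilon)]^{10}}.
\]
\emph{Thus the exponent $2$ in Result 1 cannot be raised. If
$y_*=O(\epsilon)$, the order $\epsilon^2$ itself is optimal. In
particular, wormhole (\ref{E:WH}) has
$c\epsilon^2\le\Delta\le C\epsilon^2$.}

\medskip
\emph{Remark:} We do not claim that the power of the logarithm is
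optimal.

\subsection{Scales and limitations}

If $\sqrt\beta$ is the Planck length and $M$ is one solar mass, then
$\epsilon=\sqrt\beta/M\approx10^{-38}$. A Damour--Solodukhin wormhole
with this minimum lapse returns an echo within milliseconds. For
wormhole (\ref{E:WH}), the relative error in amplitude stays below a
constant times $10^{-76}$ forever. The gravastar of Section
\ref{S:grav} has the same accuracy for the age of the Universe, with a
shell about $10^{-12}$ m thick.

These statements concern the linear waves (\ref{E:wave}) on a fixed,
nonrotating background. The lapse is prescribed, as in Ref.~\cite{KG},
and is not derived from a noncommutative field theory. The null energy
condition is violated at the throat, and the radial pressure on the far
sheet falls off as $r^{-3}$. ``Traversable'' means that causal curves
cross in both directions; the tidal forces near the throat are large.
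Polar gravitational waves and the stability of the supporting matter
require an equation of state for the perturbations and are not treated
here.

\section{Conclusion}

The resemblance between black holes and wormholes proposed in
Ref.~\cite{KG} need not end with an echo. A wormhole with the same
smeared density and two asymptotically flat ends reproduces the scalar,
electromagnetic, and axial gravitational scattering of the black hole
to order $\beta/M^2$, in every multipole and for all time. With tidal
curvature limited to order $1/\beta$, no static, spherically symmetric
wormhole with the same distant exterior can improve on this by more
than a logarithmic factor. A gravastar can match both objects for any
finite time chosen in advance, but it must eventually return the
radiation that they remove.

\end{document}
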